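\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tw}{\widetilde{\varpi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\spe}{sp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}{Remarks}[section]

\title{Level compatibility in Sharifi's conjecture at all cusps and all primes}
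\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lecouturier and Wang compared Sharifi's maps of levels $M$ and $Mp$, with $2$ inverted, on modular symbols whose boundary lies in one orbit of cusps. We compare the maps of levels $M\mid N$ on the homology relative to all cusps. The expected norm relation holds up to an explicit boundary term, which is non-zero in general. The formula lifts to an identity in $K_2(\Q(\zeta_M))$ with no prime inverted. The same method computes Sharifi's map on the image of the Eisenstein ideal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}\label{sec:intro}

Busuioc \cite{Bu} and Sharifi \cite{Sh} attached to a modular symbol of level $M$ a sum of Steinberg symbols of cyclotomic $M$-units. The resulting map $\varpi_M$ is one of the two maps in Sharifi's conjecture (see \cite{Sh2} for a recent account). Its behaviour under a change of level was studied $p$-adically by Fukaya--Kato \cite{FK} and Williams \cite{Wi}, and then over $\Z[\frac12]$ by Lecouturier--Wang \cite{LW}. The main theorem of \cite{LW} applies to modular symbols whose boundary lies in a single orbit of cusps, and its authors ask whether this condition can be relaxed. We settle the question by computing the norm of Sharifi's map on every modular symbol. We then prove the formula without inverting $2$.

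Let $(\zeta_M)_{M\geq1}$ be primitive roots of unity in $\overline{\Q}$ with $\zeta_{Mn}^n=\zeta_M$. Put $F_M=\Q(\zeta_M)$, and for $d$ prime to $M$ let $\sigma_d$ be the automorphism $\zeta_M\mapsto\zeta_M^d$. We write $K_2$ additively and denote Steinberg symbols by $\{x,y\}$. Let $\cK_M$ be the group of coinvariants of $\sigma_{-1}$ in $K_2(F_M)\otimes\Z[\frac12]$. The group with this name in \cite{LW} is built from $\Z[\zeta_M,\frac1M]$ and is a subgroup of ours. We need the larger group because a norm from level $N$ can be ramified at any prime dividing $N$.

Let $M\geq4$. Cusps are written $h/k$ with $h$ and $k$ coprime. Let $C_M$ be the set of cusps of $X_1(M)$, and $C_M^0$ the subset where $\gcd(k,M)>1$. The class of a path from $\alpha$ to $\beta$ in $H_1(X_1(M),C_M,\Z)$ is written $\{\alpha\to\beta\}$, and $\partial\{\alpha\to\beta\}=(\beta)-(\alpha)$. For $\sm{i&j\\u&v}\in\SL_2(\Z)$, the modified Manin symbol
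$$[u:v]=\Big\{-\frac{v}{Mj}\to-\frac{u}{Mi}\Big\}$$
depends only on $u$ and $v$ modulo $M$. By Manin's theorem \cite{Ma}, these symbols generate $H_1(X_1(M),C_M,\Z)$, with defining relations
\begin{equation}\label{eq:manin}
[u:v]=[u:u+v]+[u+v:v],\qquad [u:v]+[v:-u]=0 .
\end{equation}
We define $\varpi_M:H_1(X_1(M),C_M,\Z)\to\cK_M$ by
$$\varpi_M([u:v])=\{1-\zeta_M^u,1-\zeta_M^v\}\quad\text{if }u,v\neq0\text{ in }\Z/M\Z,$$
and $\varpi_M([u:v])=0$ otherwise. This is well defined (Proposition \ref{prop:homology}). Its restriction to $H_1(X_1(M),C_M^0,\Z)$ is Sharifi's map.

Let $N$ be a multiple of $M$. If $dM\mid N$, let $\pi_d:X_1(N)\to X_1(M)$ be induced by $z\mapsto dz$; our $\pi_p$ is called $\pi_2$ in \cite{LW}. The diamond operator $\langle d\rangle$ is the action of a matrix in $\Gamma_0(M)$ with lower right entry $d$ modulo $M$. With $\mu$ the M\"obius function, put
$$\Pi_{N,M}=\sum_{d\mid N,\ \gcd(d,M)=1}\mu(d)\,\langle d\rangle\,\pi_d .$$
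Call a cusp $h/k$ of $X_1(N)$ \emph{exceptional} if $\gcd(k,N)=\ell^i$ for some prime $\ell\nmid M$ and some $i\geq1$. In that case put
\begin{equation}\label{eq:delta}
\delta_{N,M}(h/k)=\prod_{\substack{q\text{ prime}\\ q\mid N,\ q\nmid\ell M}}(1-\sigma_q^{-1})\cdot\sigma_k^{-1}\{\ell,1-\zeta_M\}.
\end{equation}
Put $\delta_{N,M}=0$ on the other cusps, and extend it linearly to divisors.

\begin{thm}\label{thm:main}
Let $M\geq4$ and $M\mid N$. On the whole of $H_1(X_1(N),C_N,\Z)$ we have
$$\Norm_{F_N/F_M}\circ\,\varpi_N=\varpi_M\circ\Pi_{N,M}+\delta_{N,M}\circ\partial .$$
For $N=Mp$ with $p$ prime, this reads as follows.
\begin{enumerate}
\item If $p\mid M$, the following square commutes:
\begin{center}
\begin{tikzcd}
H_1(X_1(Mp),C_{Mp},\Z)\arrow[r,"\varpi_{Mp}"]\arrow[d,"\pi_1"]&\cK_{Mp}\arrow[d,"\Norm"]\\
H_1(X_1(M),C_M,\Z)\arrow[r,"\varpi_M"]&\cK_M
\end{tikzcd}
\end{center}
\item If $p\nmid M$, then
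$$\Norm\circ\,\varpi_{Mp}-\varpi_M\circ(\pi_1-\langle p\rangle\pi_p)=\delta\circ\partial,$$
where $\delta(h/k)=\sigma_k^{-1}\{p,1-\zeta_M\}$ if $\gcd(k,Mp)=p$, and $\delta(h/k)=0$ otherwise.
\end{enumerate}
\end{thm}

The boundary term cannot be dropped. For $p\nmid M$, call a set $C\subset C_{Mp}$ \emph{admissible} if $\Norm\circ\,\varpi_{Mp}$ and $\varpi_M\circ(\pi_1-\langle p\rangle\pi_p)$ agree on $H_1(X_1(Mp),C,\Z)$.

\begin{thm}\label{thm:sharp}
Let $M\geq4$ and let $p\nmid M$ be prime. A set $C\subset C_{Mp}$ is admissible if and only if $\delta_{Mp,M}$ is constant on $C$. This holds in each of the following cases:
\begin{enumerate}
\item[(a)] $C$ contains no exceptional cusp;
\item[(b)] $C$ lies in one orbit of $\Ker((\Z/Mp\Z)^\times\to(\Z/M\Z)^\times)$, acting by diamond operators.
\end{enumerate}
If $M=6$, every set is admissible. If $M\neq6$, then for all $p$ outside a set of density zero (depending on $M$), the only admissible sets are those in \textup{(a)} and \textup{(b)}. For these $p$, the set $C_{Mp}^0$ is not admissible.
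\end{thm}

\begin{rems}
\begin{enumerate}
\item The main result \cite[Theorem 1.1]{LW} is the case of Theorem \ref{thm:main} where $N=Mp$ and the boundary is supported on a subset of $C^0_{Mp}$ as in (b). The diamond orbit of $\infty$ is also treated there. As recalled in \cite{LW}, Fukaya--Kato proved (1) relative to $C_{Mp}^0$ after tensoring with $\Z_p$, and Williams proved (2) on absolute homology after tensoring with $\Z_\ell$ for a prime $\ell\mid M$. The boundary term vanishes in all these cases.
\item The boundary term is not caused by our extension of $\varpi_M$ to all cusps. The maps $\pi_1$ and $\langle p\rangle\pi_p$ agree on exceptional cusps, so their difference sends $H_1(X_1(Mp),C^0_{Mp},\Z)$ into $H_1(X_1(M),C^0_M,\Z)$. On this subgroup, (2) involves only Sharifi's original maps.
\item In Theorem \ref{thm:sharp}, ``of density zero'' cannot be replaced by ``finite''; see the end of \S\ref{ss:sharp}.
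\end{enumerate}
\end{rems}

To include the prime $2$ and the minus part of $K_2$, we discard the second relation in \eqref{eq:manin}. For $M\geq2$, let $\tH_M$ be the abelian group with generators $(u:v)$, indexed by the pairs which generate $\Z/M\Z$, and relations
$$(u:v)=(u:u+v)+(u+v:v).$$
The degeneracy maps and the diamond and Hecke operators lift naturally to these groups (\S\ref{sec:homology}). So does $\partial$, which now takes values in divisors on \emph{oriented cusps}, that is, on $\Gamma_1(M)$-orbits of coprime pairs $(h,k)$. On oriented cusps, \eqref{eq:delta} defines an element of $K_2(F_M)$. The map $\varpi_M$ lifts to
$$\tw_M:\tH_M\to K_2(\Z[\zeta_M,\tfrac1M])\subset K_2(F_M),\qquad
(u:v)\mapsto\begin{cases}\{1-\zeta_M^u,1-\zeta_M^{-v}\}&\text{if }u,v\neq0,\\ \{1-\zeta_M^u,-1\}&\text{if }v=0,\\ 0&\text{if }u=0.\end{cases}$$

\begin{thm}\label{thm:integral}
Let $M\geq2$ and $M\mid N$. As homomorphisms $\tH_N\to K_2(F_M)$,
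$$\Norm_{F_N/F_M}\circ\,\tw_N=\tw_M\circ\Pi_{N,M}+\delta_{N,M}\circ\partial .$$
\end{thm}

The proof also determines the effect of the Hecke operators. Put $\rho_M(h,k)=\sigma_k^{-1}(1-\zeta_M)$ if $\gcd(k,M)=1$, and $\rho_M(h,k)=1$ otherwise. Extend $\rho_M$ multiplicatively to divisors.

\begin{thm}\label{thm:hecke}
Let $M\geq2$, let $c\in\tH_M$ and let $\ell$ be a prime. In $K_2(F_M)$ we have
\begin{align*}
\tw_M\big((U_\ell-1)c\big)&=\{\ell,\rho_M(\partial c)\}&&\text{if }\ell\mid M,\\
\tw_M\big((T_\ell-\ell\langle\ell\rangle-1)c\big)&=(1-\ell\sigma_\ell^{-1})\{\ell,\rho_M(\partial c)\}&&\text{if }\ell\nmid M.
\end{align*}
In particular, both left sides vanish if $\partial c$ is supported above $C_M^0$.
\end{thm}

\begin{rems}
\begin{enumerate}
\item The Eisenstein property of $\varpi_M$ on $H_1(X_1(M),C_M^0,\Z)$, where $2$ is inverted, is a theorem of Xu \cite{Xu}, following \cite{FK}, \cite{SV} and \cite{LW}. Under further hypotheses Xu also treats the minus part. Theorem \ref{thm:hecke} adds the prime $2$, the minus part in general, and the remaining cusps. A $p$-adic link between $(U_p-1)\{0\to\infty\}$ and $\{p,1-\zeta_M\}$ already occurs in \cite{FK}.
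\item The passage to $\tH_M$ is needed. Theorem \ref{thm:integral} does not descend to ordinary homology, even for closed cycles (Proposition \ref{prop:two}).
\item We parametrize Steinberg symbols by cones in the plane. This idea, and that of recognizing a symbol by its residues, come from Sharifi--Venkatesh \cite[\S\S3 and 5]{SV}. At the generic point of the torus $\mathbf{G}_m^2$, compatibility with isogenies appears in \cite[Lemma 4.1]{LW}, where it is credited to Venkatesh, and in general form in \cite{Xu}. Xu's equivariance should also give Theorem \ref{thm:main} relative to the cusps with $\gcd(k,M)>1$. These works evaluate a class at points off its polar divisor. Our new ingredient is an exact distribution relation which remains valid on the polar divisor (Proposition \ref{prop:key}). Its proof uses only the Milnor $K$-theory of a rational function field in one variable.
\end{enumerate}
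\end{rems}

Section \ref{sec:reminders} collects what we need about Milnor $K$-theory and cones. Section \ref{sec:homology} describes $\tH_M$ and $\tw_M$ in terms of cones. Section \ref{sec:proofs} proves the distribution relation and deduces the four theorems.

\section{Reminders on Milnor $K$-theory and cones}\label{sec:reminders}

\subsection{Residues and norms}
All fields have characteristic zero. We write $K_n(E)$ for the Milnor $K$-groups of a field $E$; for $n\leq2$ these groups and their norm maps agree with Quillen's. We freely use $\{x,-x\}=0$, $\{x,x\}=\{x,-1\}$ and $\{x,y\}=-\{y,x\}$. The following facts are proved in \cite[\S\S7.1--7.4]{GS}.

\begin{enumerate}
\item[(K1)] A discrete valuation $P$ of $E$, with residue field $\kk(P)$, has residue maps $\tau_P:K_n(E)\to K_{n-1}(\kk(P))$. They satisfy $\tau_P\{\eta,u_2,\dots,u_n\}=\{\bar u_2,\dots,\bar u_n\}$ for every uniformizer $\eta$ and all units $u_i$. They kill symbols of units, and symbols in which some entry is a unit congruent to $1$. Given $\eta$, the specialization map $\spe_P(\xi)=\tau_P(\{-\eta\}\cdot\xi)$ sends $\{\eta^iu,\eta^ju'\}$ to $\{\bar u,\bar u'\}$ for units $u,u'$.
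\item[(K2)] (Milnor) An element of $K_2(F(s))$ with trivial residue at every closed point of the affine line over $F$ comes from $K_2(F)$.
\item[(K3)] The norm maps of finite extensions $E'/E$ are transitive and satisfy the projection formula. Moreover $\tau_P\circ\Norm_{E'/E}=\sum_{Q\mid P}\Norm_{\kk(Q)/\kk(P)}\circ\,\tau_Q$.
\end{enumerate}

For $x,y$ in $F^\times\setminus\{1\}$ put
$$S(x,y)=\{1-x,1-y^{-1}\},\qquad S(x,1)=\{1-x,-1\},\qquad S(1,y)=S(1,1)=0 .$$

\begin{lem}\label{lem:three}
For all $x,y\in F^\times$ we have $S(x,y)=S(x,xy)+S(xy,y)$ in $K_2(F)$.
\end{lem}

\begin{proof}
For $x\neq1$ we have $S(x,x)=\{1-x,-(1-x)\}-\{1-x,x\}=0$. This settles the cases $x=1$ and $y=1$. If $xy=1$ and $x\neq1$, the claim is $\{1-x,1-x\}=\{1-x,-1\}$. In the remaining case, the Steinberg relation for
$$\frac{1-x}{1-xy}+\frac{1-y^{-1}}{1-(xy)^{-1}}=1$$
gives $S(x,y)-S(x,xy)-S(xy,y)+S(xy,xy)=0$, and the last term is zero.
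\end{proof}

\subsection{Cones}
Let $V=\Q^2$, with $\GL_2^+(\Q)$ acting on the left as on column vectors. A \emph{ray} is a half-line $(a)=\R_{>0}a$ with $a\in V\setminus\{0\}$. Let $\cR$ be the set of rays. For $a,b\in V$ with $\det(a,b)>0$, the \emph{cone} $[a,b]$ is the characteristic function of $\R_{>0}a+\R_{>0}b$, restricted to the complement in $\R^2$ of the rational lines. Let $\cA$ be the group of functions generated by the cones.

Recording the jumps of a function in the counterclockwise direction gives a $\GL_2^+(\Q)$-equivariant map
$$\partial:\cA\to\Z[\cR],\qquad\partial[a,b]=(a)-(b).$$
Its image is the group $\Z[\cR]^0$ of divisors of degree zero. Its kernel is generated by the constant function $\one$.

Let $L\subset V$ be a lattice. A basis $(a,b)$ of $L$ is \emph{oriented} if $\det(a,b)>0$, and the cone $[a,b]$ is then \emph{unimodular} for $L$. The next lemma is standard (compare \cite[\S5]{SV}).

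\begin{lem}\label{lem:cones}
Every cone can be subdivided into cones unimodular for $L$. The group $\cA$ is presented by the generators $[a,b]$, for $(a,b)$ an oriented basis of $L$, and the relations $[a,b]=[a,a+b]+[a+b,b]$.
\end{lem}

\begin{proof}
Split a unimodular cone $[a,b]$ along $a+b$. A primitive vector $ia+jb$ with $i,j>0$ lies in the closure of one of the two halves, and the sum of its coordinates in the basis of that half is less than $i+j$. So it spans an edge after finitely many splittings. Starting from the four quadrants of a basis, we see that any finite set of rays lies among the edges of a decomposition of the plane into unimodular cones. This proves the first assertion, and shows that the unimodular cones generate $\cA$.

Let $\cA'$ be the group defined by the presentation. Suppose that primitive vectors $a=v_0,v_1,\dots,v_n=b$ subdivide a unimodular cone $[a,b]$ into unimodular cones. We claim that $[a,b]=\sum_i[v_i,v_{i+1}]$ in $\cA'$. If $a+b$ is not one of the $v_i$, then $a+b=jv_i+j'v_{i+1}$ for some $i$ and some integers $j,j'\geq1$. Adding up coordinates in the basis $(a,b)$ forces $v_i=a$ and $v_{i+1}=b$, so $n=1$. If $a+b$ is one of the $v_i$, the claim follows by induction on $n$, applied to the two halves.

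Hence every element of $\cA'$ is a combination of the cones of a single decomposition of the plane. These are linearly independent in $\cA$, so $\cA'\to\cA$ is injective.
\end{proof}

Let $x:L\to F^\times$ be a homomorphism. By Lemmas \ref{lem:three} and \ref{lem:cones}, there is a unique homomorphism
$$\Theta_{L,x}:\cA\to K_2(F)$$
such that $\Theta_{L,x}([a,b])=S(x(a),x(b))$ for every oriented basis $(a,b)$ of $L$. It is compatible with embeddings of fields, and
\begin{equation}\label{eq:transport}
\Theta_{L,x}(gc)=\Theta_{g^{-1}L,\,x\circ g}(c)\qquad(g\in\GL_2^+(\Q),\ c\in\cA).
\end{equation}

Write $a_L(r)$ for the primitive vector of $L$ on a ray $r$. Assume that $x$ is non-trivial. We say that $r$ is \emph{singular} for $x$ if $x(a_L(r))=1$. In that case we put
$$\rho_x(r)=1-x(b)^{-1}\in F^\times,$$
where $(a_L(r),b)$ is an oriented basis of $L$; the choice of $b$ does not matter. For the other rays we put $\rho_x(r)=1$. We extend $\rho_x$ multiplicatively to $\Z[\cR]$.

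\section{From cones to relative homology}\label{sec:homology}

Let $\chi:V\to\overline{\Q}^\times$ be the character given by $\chi(u/n,t)=\zeta_n^u$ for $u\in\Z$, $n\geq1$ and $t\in\Q$. For $M\geq2$ let $\Lambda_M=\frac1M\Z\oplus\Z$.

\begin{prop}\label{prop:homology}
\begin{enumerate}
\item The group of coinvariants $\cA_{\Gamma_1(M)}$ is isomorphic to $\tH_M$. The generator $(u:v)$ corresponds to $[a,b]$, for any oriented basis $(a,b)$ of $\Lambda_M$ with $\chi(a)=\zeta_M^u$ and $\chi(b)=\zeta_M^v$. The map $\Theta_{\Lambda_M,\chi}$, formed over $F_M$, induces $\tw_M$.
\item Let $M\geq4$, and write $\bar a\in\mathbf{P}^1(\Q)$ for the line through $a$. The map $[a,b]\mapsto\{\bar b\to\bar a\}$ induces the surjection $\tH_M\to H_1(X_1(M),C_M,\Z)$ which sends $(u:v)$ to $[u:v]$. The composite of $\tw_M$ with $K_2(F_M)\to\cK_M$ factors through this surjection and induces $\varpi_M$.
\end{enumerate}
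\end{prop}

\begin{proof}
(1) By looking at the images of $(1/M,0)$ and $(0,1)$, one sees that the stabilizer of the pair $(\Lambda_M,\chi|_{\Lambda_M})$ in $\GL_2^+(\Q)$ is $\Gamma_1(M)$. So two oriented bases of $\Lambda_M$ are $\Gamma_1(M)$-equivalent exactly when $\chi$ takes the same values on them. These values generate the group $\mu_M$ of $M$th roots of unity. Conversely, for $\sm{i&j\\u&v}\in\SL_2(\Z)$, the vectors
\begin{equation}\label{eq:basis}
a=(u/M,-i),\qquad b=(v/M,-j)
\end{equation}
form an oriented basis with values $\zeta_M^u$ and $\zeta_M^v$. Now take coinvariants in Lemma \ref{lem:cones}. The last assertion holds because $\tw_M((u:v))$ was defined to be $S(\zeta_M^u,\zeta_M^v)$.

(2) The map is well defined because it factors through $\partial$. It sends $(u:v)$ to $[u:v]$ by \eqref{eq:basis}. A symbol of two roots of unity of $F_M$ is a multiple of $\{\omega,\omega\}$ for some $\omega$, so it is killed by $2$. For roots of unity $\omega$ and $\omega'\neq1$, it follows that
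$$\sigma_{-1}\{1-\omega',\omega\}=-\{1-\omega',\omega\}$$
after inverting $2$. Hence $\{1-\omega',\omega\}$ vanishes in $\cK_M$. The image of $S(\zeta_M^u,\zeta_M^v)$ in $\cK_M$ is therefore given by the formula for $\varpi_M([u:v])$. It is antisymmetric in $u,v$ and depends only on $\pm u$ and $\pm v$. So it also satisfies the second relation in \eqref{eq:manin}.
\end{proof}

We identify $\tH_M$ with $\cA_{\Gamma_1(M)}$, and rays with coprime pairs $(h,k)\in\Z^2$. Then $\partial$ induces the boundary map on $\tH_M$. The action of $\Gamma_0(M)$ gives the diamond operators, and $g_d=\sm{d&0\\0&1}$ gives $\pi_d:\tH_N\to\tH_M$ when $dM\mid N$.

For a prime $\ell$, let $B_j=\sm{1&j\\0&\ell}$ for $0\leq j<\ell$. If $\ell\nmid M$, let also $B_\infty=\gamma_\ell g_\ell$, where $\gamma_\ell\in\Gamma_0(M)$ represents $\langle\ell\rangle$. These matrices represent $\Gamma_1(M)\backslash\Gamma_1(M)B_0\Gamma_1(M)$, so their sum acts on $\tH_M$. This operator is $U_\ell$ if $\ell\mid M$, and $T_\ell$ otherwise. All these maps lift the usual ones on relative homology.

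If $\gamma\in\Gamma_0(M)$ represents $\langle d\rangle$, it preserves $\Lambda_M$, and $\chi\circ\gamma=\sigma_d^{-1}\circ\chi$ on $\Lambda_M$. By \eqref{eq:transport},
\begin{equation}\label{eq:diamond}
\tw_M\circ\langle d\rangle=\sigma_d^{-1}\circ\tw_M .
\end{equation}

\begin{lem}\label{lem:rays}
Let $r=(h,k)$. Then $a_{\Lambda_M}(r)=(h,k)/\gcd(k,M)$. The ray $r$ is singular for $x=\chi|_{\Lambda_M}$ if and only if $\gcd(k,M)=1$, and $\rho_x=\rho_M$.
\end{lem}

\begin{proof}
Put $e=\gcd(k,M)=\gcd(k,Mh)$. For $t\in\Q$, the vector $t(h,k)$ lies in $\Lambda_M$ if and only if $te\in\Z$. This gives the primitive vector. The value of $\chi$ on it is $\zeta_e^h$, which has order $e$. Suppose that $e=1$, and complete $(h,k)$ to an oriented basis by $b=(u/M,v)$. Then $Mhv-ku=1$, so $\chi(b)^{-1}=\zeta_M^{-u}=\sigma_k^{-1}\zeta_M$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

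Everything rests on the following distribution relation. For a character $y$ with values in $\overline{F}^\times$, let $F(y)$ be the field generated over $F$ by its values.

\begin{prop}\label{prop:key}
Let $L\subset L'$ be lattices in $V$, and let $x:L\to F^\times$ be a non-trivial homomorphism. For a ray $r$, define the integer $m(r)\geq1$ by $a_L(r)=m(r)\,a_{L'}(r)$, and put $D(r)=\{m(r),\rho_x(r)\}$. Then for all $c\in\cA$,
\begin{equation}\label{eq:key}
\sum_y\Norm_{F(y)/F}\Theta_{L',y}(c)=\Theta_{L,x}(c)+D(\partial c)\qquad\text{in }K_2(F).
\end{equation}
Here $y$ runs over representatives of the $\Gal(\overline{F}/F)$-orbits of extensions $y:L'\to\overline{F}^\times$ of $x$, and $\Theta_{L',y}$ is formed over $F(y)$.
\end{prop}

We need two lemmas. The first is the analogue of \eqref{eq:key} for $K_1$.

\begin{lem}\label{lem:rho}
In this situation, $\prod_y\Norm_{F(y)/F}\rho_y(r)=\rho_x(r)$ for every ray $r$.
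\end{lem}

\begin{proof}
The left side is the product of $\rho_y(r)$ over all extensions $y$ of $x$. If $r$ is not singular for $x$, it is singular for no $y$, and both sides are $1$.

Otherwise choose oriented bases $(a,b)$ of $L$ and $(a',b')$ of $L'$ with $a$ and $a'$ on $r$. Then $b\equiv fb'$ modulo $\Z a'$ for some $f\geq1$. The extensions with $y(a')=1$ correspond bijectively to the $f$th roots $\omega=y(b')$ of $x(b)$. Finally $\prod_\omega(1-\omega^{-1})=1-x(b)^{-1}$.
\end{proof}

\begin{lem}\label{lem:local}
Let $P$ be a discrete valuation of a field $E$, with uniformizer $\eta$. Let $z:L\to E^\times$ take unit values and have non-trivial reduction $\bar z$. Assume that $1-z(a_L(r))$ is a uniformizer for each ray $r$ singular for $\bar z$, and let $w(r)$ be the reduction of $(1-z(a_L(r)))/\eta$. Put $W(r)=\{w(r),\rho_{\bar z}(r)\}$ for these rays and $W(r)=0$ for the others. Then
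$$\tau_P\,\Theta_{L,z}(c)=\rho_{\bar z}(\partial c),\qquad\spe_P\Theta_{L,z}(c)=\Theta_{L,\bar z}(c)+W(\partial c).$$
\end{lem}

\begin{proof}
We may take $c=[a,b]$ for an oriented basis $(a,b)$. The hypotheses imply $z(a)\neq1$ and $z(b)\neq1$, so $\Theta_{L,z}(c)=\{1-z(a),1-z(b)^{-1}\}$. As $\bar z$ is non-trivial, at most one of $(a)$ and $(b)$ is singular. If neither is, both entries are units and the formulas are clear.

Suppose that $(a)$ is singular. The residue is $1-\bar z(b)^{-1}=\rho_{\bar z}((a))$. The specialization is $W((a))$, and $S(1,\bar z(b))=0$.

Suppose that $(b)$ is singular. The basis $(b,-a)$ is oriented, so $\rho_{\bar z}((b))=1-\bar z(a)$. The residue is the inverse of this element. Since $1-z(b)^{-1}=-z(b)^{-1}(1-z(b))$, the specialization is
\[\{1-\bar z(a),-w((b))\}=S(\bar z(a),1)-W((b)).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
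The integers $m(r)$ are multiplicative in towers $L\subset L'\subset L''$. By transitivity of norms, the projection formula and Lemma \ref{lem:rho}, the proposition for the two steps of a tower, over all fields, implies it for $L\subset L''$. So we may assume that $L'/L$ is cyclic, of order $n$.

Choose an oriented basis $(e_1,e_2)$ of $L'$ such that $(e_1,ne_2)$ is a basis of $L$. Put $\alpha=x(e_1)$ and $\beta=x(ne_2)$. Since $x$ is non-trivial, we may assume $\alpha\neq1$, after replacing $e_1$ by $e_1+ne_2$ if necessary. Let $E'=F(t)$ and $E=F(s)$, where $s=t^n$. Define
$$z':L'\to E'^\times,\qquad z'(ie_1+je_2)=\alpha^it^j,$$
and let $z:L\to E^\times$ be its restriction.

Lemma \ref{lem:local} applies to $z'$ at every closed point $Q\neq0$ of the affine $t$-line. Indeed, the reduction $z'_Q$ takes the value $\alpha^{\pm1}\neq1$ on $\pm e_1$. So a primitive vector $ie_1+je_2$ in its kernel has $j\neq0$, and then $1-\alpha^it^j$ has a simple zero at $Q$. In the same way, the lemma applies to $z$ at every closed point $P\neq0$ of the affine $s$-line. The points $Q$ above $P$ correspond, via $Q\mapsto z'_Q$, to the Galois orbits over $\kk(P)$ of extensions of the reduction $z_P$ to $L'$.

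\smallskip
\emph{Step 1: the generic identity.} We show that
$$\Delta(c)=\Norm_{E'/E}\Theta_{L',z'}(c)-\Theta_{L,z}(c)$$
vanishes for all $c$. By (K3) and Lemmas \ref{lem:rho} and \ref{lem:local}, it has trivial residue at every $P\neq0$.

The group $\cA$ is generated by the four quadrants of the basis $(e_1,e_2)$, together with the cones whose two edges lie strictly on the same side of the line $\R e_1$. Let $c$ be a quadrant. It is unimodular for both lattices, and the entries of $\Theta_{L',z'}(c)$ are $1-\alpha^{\pm1}$ and $1-t^{\pm1}$, in some order. Since $\Norm_{E'/E}(1-t^{\pm1})=1-s^{\pm1}$, the projection formula gives $\Delta(c)=0$.

Now let $c$ be a cone of the second kind, and subdivide it into cones $[a,b]$ unimodular for $L'$. On the side containing $e_2$, the function $z'(a)$ vanishes at $t=0$. On the other side, $z'(b)^{-1}$ does. So $\Theta_{L',z'}(c)$ is a sum of symbols in which one entry is a unit congruent to $1$ at $t=0$. The same holds for $\Theta_{L,z}(c)$ at $s=0$. By (K1), (K3) and the projection formula, both $\Delta(c)$ and $\{s\}\cdot\Delta(c)$ have trivial residue at $s=0$. By (K2), $\Delta(c)$ is the image of some $\xi\in K_2(F)$. Then $\xi=\tau_0(\{s\}\cdot\Delta(c))=0$.

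\smallskip
\emph{Step 2: specialization.} Let $P$ be the point $s=\beta$, so that $z_P=x$. The function $\eta=1-s/\beta$ is a uniformizer at $P$ and at every $Q\mid P$, and we use it to specialize at all these points. By (K3) and the projection formula,
\begin{equation}\label{eq:sp}
\spe_P\circ\Norm_{E'/E}=\sum_{Q\mid P}\Norm_{\kk(Q)/F}\circ\spe_Q .
\end{equation}

Let $\phi:V\to\Q$ be the linear form $ie_1+je_2\mapsto j/n$. Suppose that $a\in L'$ and $z'_Q(a)=1$. Applying $t\,d/dt$ to numerator and denominator shows that $(1-z'(a))/\eta$ has the value $\phi(a)$ at $Q$. So the quantity $w(r)$ of Lemma \ref{lem:local} is $\phi(a_{L'}(r))$ at $Q$. Likewise it is $\phi(a_L(r))$ at $P$.

Write $W_Q$ and $W_P$ for the corresponding functions $W$. Step 1, \eqref{eq:sp} and Lemma \ref{lem:local} give \eqref{eq:key} with $D$ replaced by
$$W_P-\sum_{Q\mid P}\Norm_{\kk(Q)/F}W_Q .$$
If $r$ is not singular for $x$, all these terms vanish at $r$, and so does $D$. If $r$ is singular for $x$, then by the projection formula and Lemma \ref{lem:rho} the value at $r$ is
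\[\{\phi(a_L(r)),\rho_x(r)\}-\{\phi(a_{L'}(r)),\rho_x(r)\}=\{m(r),\rho_x(r)\}.\qedhere\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:integral}}
By Proposition \ref{prop:homology}(2), it is enough to prove Theorem \ref{thm:integral}. Fix $M\geq2$. For each multiple $N$ of $M$, put $\Phi_N=\Norm_{F_N/F_M}\circ\,\tw_N$, viewed as a map on $\cA$. Below, $d$ runs over the divisors of $N$ prime to $M$.

We apply Proposition \ref{prop:key} to $\Lambda_M\subset\Lambda_N$ and $x=\chi$, over $F_M$. The extensions of $x$ are the characters $\chi^j$ with $j\in\Z/N\Z$ and $j\equiv1\pmod M$. Group them according to $d=\gcd(j,N)$, and write $j=dj'$. For each $d$, the class $j'$ runs over the units modulo $N/d$ with $dj'\equiv1\pmod M$. So these characters form one Galois orbit over $F_M$, with field of values $F_{N/d}$.

We have $\chi^j=\chi^{j'}\circ g_d$ and $g_d\Lambda_N=\Lambda_{N/d}$. By \eqref{eq:transport},
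$$\Theta_{\Lambda_N,\chi^j}(c)=\sigma_{j'}\tw_{N/d}(g_dc).$$
The restriction of $\sigma_{j'}$ to $F_M$ is $\sigma_d^{-1}$. Therefore
\begin{equation}\label{eq:sum}
\sum_d\sigma_d^{-1}\Phi_{N/d}(g_dc)=\tw_M(c)+D_N(\partial c).
\end{equation}
By Lemma \ref{lem:rays}, $D_N(h,k)=\sigma_k^{-1}\{\gcd(k,N),1-\zeta_M\}$ if $\gcd(k,M)=1$, and $D_N(h,k)=0$ otherwise.

Write \eqref{eq:sum} for $N/d$ and $g_dc$ in place of $N$ and $c$, multiply by $\mu(d)\sigma_d^{-1}$, and sum over $d$. The left side collapses to $\Phi_N(c)$. Using \eqref{eq:diamond}, we obtain
$$\Phi_N(c)=\tw_M(\Pi_{N,M}c)+\delta'(\partial c),\qquad\text{where}\quad\delta'(r)=\sum_d\mu(d)\,\sigma_d^{-1}D_{N/d}(g_dr).$$

It remains to show that $\delta'=\delta_{N,M}$. Let $r=(h,k)$ and let $d$ be squarefree. Write $d=ef$ with $e=\gcd(d,k)$. The ray $g_dr$ is the coprime pair $(fh,k/e)$. If $\gcd(k,M)>1$, then $\gcd(k/e,M)>1$, so $\delta'(r)=0$.

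Assume that $\gcd(k,M)=1$, and put $n=\gcd(k,N)$. Then $e$ runs over the squarefree divisors of $n$. Independently, $f$ runs over the squarefree divisors of $N$ prime to $kM$. We have $\gcd(k/e,N/d)=n/e$ and $\sigma_d\sigma_{k/e}=\sigma_f\sigma_k$. Hence
$$\delta'(r)=\Big(\sum_f\mu(f)\sigma_f^{-1}\Big)\,\sigma_k^{-1}\Big\{\prod_{e\mid n}(n/e)^{\mu(e)},\ 1-\zeta_M\Big\}.$$
The product equals $\ell$ if $n>1$ is a power of a prime $\ell$, and equals $1$ otherwise. In the first case, the sum over $f$ is the Euler product in \eqref{eq:delta}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}\label{ss:sharp}
Write $\delta=\delta_{Mp,M}$. The boundary map sends $H_1(X_1(Mp),C,\Z)$ onto the divisors of degree zero on $C$. So by Theorem \ref{thm:main}, $C$ is admissible if and only if $\delta$ is constant on $C$.

A cusp $h/k$ of $X_1(Mp)$ is determined by $k$ modulo $Mp$ and $h$ modulo $\gcd(k,Mp)$, up to a common sign. The operator $\langle d\rangle$ acts by $(h,k)\mapsto(d^{-1}h,dk)$. Thus the exceptional cusps are indexed by
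$$\big((\Z/p\Z)^\times\times(\Z/M\Z)^\times\big)/\pm1,$$
and their orbits under the group in (b) are indexed by $k\in(\Z/M\Z)^\times/\pm1$. This shows that $\delta$ is constant in cases (a) and (b). If $M=6$, then $1-\zeta_6$ is a root of unity. So $\sigma_{-1}$ acts on $\{p,1-\zeta_6\}$ by $-1$, and $\delta=0$.

Assume that $M\neq6$. We must show that, for $p$ outside a set of density zero, the values of $\delta$ on the exceptional orbits are non-zero and pairwise distinct. The map
$$1+\sigma_{-1}:\cK_M\to K_2(F_M)\otimes\Z[\tfrac12]$$
sends these values to $\{p,\varepsilon_k\}$, where $\varepsilon_k=\sigma_k^{-1}(2-\zeta_M-\zeta_M^{-1})$. The $\varepsilon_k$ are totally positive $M$-units. They are pairwise distinct, and they differ from $1$ because $M\neq6$. So none of the finitely many elements $\varepsilon_k$ and $\varepsilon_k/\varepsilon_{k'}$, for $k'\neq\pm k$, is a root of unity.

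Let $\varepsilon$ be one of these elements. It suffices to prove that the primes $p\nmid M$ for which $\{p,\varepsilon\}$ has $2$-power order have density zero. Let $p$ be such a prime, and let $\mathfrak p\mid p$ be a prime of $F_M$. Since $p$ is a uniformizer at $\mathfrak p$, taking the residue shows that $\varepsilon$ has order $2^i$ modulo $\mathfrak p$ for some $i$.

Fix $j\geq3$. If $i\leq j$, then $\mathfrak p$ divides $\varepsilon^{2^j}-1\neq0$, which leaves finitely many $p$. If $i>j$, then $p^{\varphi(M)}\equiv1\pmod{2^j}$. This congruence has at most $2\varphi(M)$ solutions among the $2^{j-1}$ odd classes. By Dirichlet's theorem, our set of primes has upper density at most $2^{2-j}\varphi(M)$. As $j$ is arbitrary, its density is zero.

Finally, $C_{Mp}^0$ contains the exceptional cusp $1/p$ and the non-exceptional cusp $\infty$, so it satisfies neither (a) nor (b). \qed

\smallskip
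For example, let $M=4$. On exceptional cusps, $2\delta$ is the image of $\{p,2\}\in K_2(\Q)$. After inverting $2$, an element of $K_2(\Q)$ is determined by its residues at odd primes. So $C_{4p}^0$ is admissible exactly when the order of $2$ modulo $p$ is a power of $2$. This fails for $p=7$. It holds for the infinitely many primes which divide a Fermat number.

\subsection{Proof of Theorem \ref{thm:hecke}}
Lift $c$ to $\cA$ and work over $F_M$. Put $\Lambda=\Lambda_M$, $L_j=B_j^{-1}\Lambda$ and $x_j=(\chi\circ B_j)|_{L_j}$. Explicitly,
$$L_j=\Lambda+\Z\cdot(-j/\ell,1/\ell)\quad(0\leq j<\ell),\qquad L_\infty=\Lambda_{M\ell}.$$
Each $x_j$ takes values in $\mu_M$ and extends $\chi|_\Lambda$. By \eqref{eq:transport}, $\tw_M(B_jc)=\Theta_{L_j,x_j}(c)$.

\smallskip
\emph{The case $\ell\mid M$.} All the $L_j$ are equal to $L'=\frac1M\Z\oplus\frac1\ell\Z$. Since $x_j(0,1/\ell)=\zeta_\ell^j$, the $x_j$ are the $\ell$ extensions of $\chi|_\Lambda$ to $L'$. By Lemma \ref{lem:rays}, a singular ray $r$ has $a_\Lambda(r)\in\Z^2\subset\ell L'$, so $m(r)=\ell$. Proposition \ref{prop:key} gives
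$$\tw_M(U_\ell c)=\tw_M(c)+\{\ell,\rho_M(\partial c)\}.$$

\emph{The case $\ell\nmid M$.} Now the $L_j$ are the $\ell+1$ lattices strictly between $\Lambda$ and $L'=\ell^{-1}\Lambda$. Let $\Sigma$ be the left side of \eqref{eq:key} for $\Lambda\subset L'$ and $x=\chi|_\Lambda$. Here $m(r)=\ell$ for every $r$, so
\begin{equation}\label{eq:T1}
\Sigma=\tw_M(c)+\{\ell,\rho_M(\partial c)\}.
\end{equation}

Let $y_0$ be the unique extension of $\chi|_\Lambda$ to $L'$ with values in $\mu_M$. It extends every $x_j$. Positive scalars act trivially on $\cA$, so \eqref{eq:transport} and \eqref{eq:diamond} give $\Theta_{L',y_0}(c)=\tw_M(\langle\ell\rangle c)$. Any other extension is $y_0\psi$ for a non-trivial character $\psi$ of $L'/\Lambda$. It extends exactly one $x_j$, namely the one with $L_j=\Ker\psi$. Summing \eqref{eq:key} for $L_j\subset L'$ and $x_j$ over all $j$, we get
\begin{equation}\label{eq:T2}
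\Sigma+\ell\,\tw_M(\langle\ell\rangle c)=\tw_M(T_\ell c)+\sum_jD_j(\partial c),
\end{equation}
where $D_j$ is the function $D$ for $L_j\subset L'$ and $x_j$.

Since $\ell\nmid M$, a ray is singular for $x_j$ if and only if it is singular for $\chi|_\Lambda$. Let $r$ be such a ray, and let $(a,b)$ be an oriented basis of $\Lambda$ with $a$ on $r$. One of the $L_j$ contains $a/\ell$, and for it $m(r)=1$. The other $\ell$ lattices have oriented bases $(a,(b+ia)/\ell)$ with $0\leq i<\ell$. For them, $m(r)=\ell$ and $\rho_{x_j}(r)=\sigma_\ell^{-1}\rho_M(r)$. Thus
$$\sum_jD_j(r)=\ell\,\sigma_\ell^{-1}\{\ell,\rho_M(r)\}.$$
Substituting this and \eqref{eq:T1} in \eqref{eq:T2} proves the theorem. \qed

\subsection{Absolute homology and the prime $2$}
We end by showing why Theorem \ref{thm:integral} is stated on $\tH_M$. The decomposition of the plane into quadrants gives $\one=(1:0)+(0:-1)+(-1:0)+(0:1)$. Hence
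$$\kappa_M:=\tw_M(\one)=\{(1-\zeta_M)(1-\zeta_M^{-1}),-1\}=\{-1,-\zeta_M\}.$$
If $M$ is even, then $-1$ is a power of $\zeta_M$, so $\kappa_M=0$. If $M$ is odd, then $\kappa_M=\{-1,-1\}$.

Let $M\geq5$, let $\Gamma=\Gamma_1(M)$, and let $Z_M\subset\tH_M$ be the kernel of $\partial$. We have $\tH_M/\Z\one=(\Z[\cR]^0)_\Gamma$. The homology sequence of
$$0\to\Z[\cR]^0\to\Z[\cR]\to\Z\to0$$
identifies $Z_M/\Z\one$ with the quotient of $\Gamma^{\mathrm{ab}}$ by the stabilizers of rays. No element of $\Gamma$ has trace $-2$, so these are the stabilizers of cusps. The map of Proposition \ref{prop:homology}(2) therefore identifies $Z_M/\Z\one$ with $H_1(X_1(M),\Z)$, and $\tw_M$ induces
$$\varpi_M^{\Z}:H_1(X_1(M),\Z)\to K_2(F_M)/\Z\kappa_M .$$

By Theorem \ref{thm:integral}, $\Norm(\kappa_N)\in\Z\kappa_M$ and $\Norm\circ\,\varpi_N^{\Z}=\varpi_M^{\Z}\circ\Pi_{N,M}$. The quotient by $\kappa_M$ already appears in \cite{SV} and in the cocycle identities of \cite[\S4]{LW}. It cannot be removed.

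\begin{prop}\label{prop:two}
The map $\Norm_{F_{14}/F_7}\circ\,\varpi_{14}^{\Z}:H_1(X_1(14),\Z)\to K_2(F_7)$ is non-zero. So it does not factor through $H_1(X_1(7),\Z)=0$.
\end{prop}

\begin{proof}
The norm is the identity, since $F_{14}=F_7$. If $u$ and $v$ are units modulo $14$, the first edge of $(u:v)$ is equivalent to the first edge of $(u:0)$, and its second edge to the first edge of $(v:0)$. So
$$c=(1:9)+(9:11)+(11:1)$$
lies in $Z_{14}$.

For $i\in\Z/3\Z$ put $\omega_i=(-\zeta_{14})^{2^i}$, a primitive seventh root of unity. Then $\zeta_{14},\zeta_{14}^9,\zeta_{14}^{11}$ are $-\omega_0,-\omega_1,-\omega_2$. Put
$$\lambda_i=1-\omega_i,\qquad A=\sum_i\{\lambda_i,\lambda_{i+1}\},\qquad B=\{\lambda_0\lambda_1\lambda_2,-1\}.$$
We have $1+\omega_i=\lambda_{i+1}/\lambda_i$ and $\{1+\omega_i,\omega_{i+1}\}=2\{1+\omega_i,-\omega_i\}=0$. Hence
$$\tw_{14}(c)=\sum_i\{1+\omega_i,1+\omega_{i+1}^{-1}\}=\sum_i\Big\{\frac{\lambda_{i+1}}{\lambda_i},\frac{\lambda_{i+2}}{\lambda_{i+1}}\Big\}=3A+B .$$

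On the other hand, let $(a,b)$ be an oriented basis of $\Lambda_7$ with $\chi(a)=\omega_0$ and $\chi(b)=\omega_1$. Then $\chi(-a-b)=\omega_2$ and $\one=[a,b]+[b,-a-b]+[-a-b,a]$. Since $\{\lambda_i,\omega_{i+1}\}=0$, we get
$$\{-1,-1\}=\kappa_7=\sum_i\{\lambda_i,-\omega_{i+1}^{-1}\lambda_{i+1}\}=A+B .$$
As $2B=0$, it follows that $\tw_{14}(c)=3(A+B)=\{-1,-1\}$.

The completions of $F_7$ above $2$ have degree $3$ over $\Q_2$. This degree is odd, so the Hilbert symbol $(-1,-1)$ equals $-1$ in these fields. Thus $\{-1,-1\}\neq0$ in $K_2(F_7)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bu} C.~Busuioc, \emph{The Steinberg symbol and special values of $L$-functions}, Trans. Amer. Math. Soc. \textbf{360} (2008); arXiv:math/0609588.

\bibitem{FK} T.~Fukaya and K.~Kato, \emph{On conjectures of Sharifi}, Kyoto J. Math. \textbf{64} (2024), 277--420.

\bibitem{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

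\bibitem{LW} E.~Lecouturier and J.~Wang, \emph{Level compatibility in Sharifi's conjecture}, Canad. Math. Bull. (2023); arXiv:2208.06921. Numbering refers to the preprint of August 2022.

\bibitem{Ma} Ju.~I.~Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.

\bibitem{Sh} R.~Sharifi, \emph{A reciprocity map and the two-variable $p$-adic $L$-function}, Ann. of Math. \textbf{173} (2011), 251--300.

\bibitem{Sh2} R.~Sharifi, \emph{Through the lens of the Eisenstein ideal}, arXiv:2610.04943.

\bibitem{SV} R.~Sharifi and A.~Venkatesh, \emph{Eisenstein cocycles in motivic cohomology}, Compos. Math. \textbf{160} (2024); arXiv:2011.07241.

\bibitem{Wi} R.~Scott Williams, \emph{Level compatibility in the passage from modular symbols to cup products}, Res. Number Theory \textbf{7} (2021).

\bibitem{Xu} P.~Xu, \emph{Symbols for toric Eisenstein cocycles and arithmetic applications}, arXiv:2402.00294.

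\end{thebibliography}

\end{document}
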